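# A short proof of the quasineutral limit for ions in the Wasserstein metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han-Kwan and Iacobelli proved the quasineutral limit of the one-dimensional Vlasov–Poisson system with massless electrons for measure data that are doubly exponentially close to analytic data. We give a short, self-contained proof. Stability follows from a sign inequality for primitives of measures. The analytic solutions, including the limiting one, come from a single contraction in a Banach algebra. The proof allows perturbations of size $e^{-\lambda/\varepsilon}$, where the best previous result required $e^{-C/\varepsilon^2}$. The new scale is optimal.

## 1. Introduction

### Setting

On $\mathbb T\times\mathbb R$, with $\mathbb T=\mathbb R/\mathbb Z$, consider

$$
\partial_tf+v\,\partial_xf+E\,\partial_vf=0,\qquad E=-U',\qquad \varepsilon^2U''=e^U-\rho_f,\qquad \rho_f=\int f\,dv. \tag{V$_\varepsilon$}
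$$

For $\varepsilon=0$ this is the kinetic isothermal Euler system, in which $U=\log\rho_f$.

Let $E(t,x)$ be a bounded Borel function. A *solution with force $E$* is a weakly continuous family of signed measures $f(t)$, bounded in total variation, such that

$$
\int\phi(t)\,df(t)-\int\phi(0)\,df(0)=\int_0^t\!\!\int(\partial_s+v\partial_x+E\partial_v)\phi\;df(s)\,ds \tag{1}
$$

for all smooth, compactly supported $\phi$. It is a *weak solution* of (V$_\varepsilon$) if $E$ is given by the field equations.

For $\varepsilon>0$, $U''$ is a finite measure, so $U$ is Lipschitz and $E$ has bounded variation. **At a jump, a BV function is always assigned the mean of its one-sided limits.** This is the usual convention that a point charge exerts no force on itself [7, 8].

For finite signed measures, put

$$
W_1(f,g)=\sup\Big\{\int\psi\,d(f-g):\ \psi\in C_c^\infty,\ |\nabla\psi|\le1\Big\}.
$$

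By truncation and mollification, every $|f-g|$-integrable 1-Lipschitz function may be used as a test function. So this is the usual distance, and it is finite only if the masses agree.

Fix $\delta>1$ and write $|w|_\delta=\sum_k\delta^{|k|}|\hat w(k)|$. We consider the two classes of initial data $(g^{\rm in}_\varepsilon)_{0<\varepsilon<1}$ from [8].

**(I)** The $g_\varepsilon^{\rm in}$ are continuous functions with $(1+v^2)\,|g^{\rm in}_\varepsilon(\cdot,v)|_\delta\le C_0$. They converge in distributions to $g^{\rm in}_0$.

**(II)** $g^{\rm in}_\varepsilon=\sum_{i=1}^N\rho^i_\varepsilon(x)\,\delta_{v=v^i_\varepsilon(x)}$ with $|\rho^i_\varepsilon|_\delta+|v^i_\varepsilon|_\delta\le C_0$. The functions $\rho^i_\varepsilon,v^i_\varepsilon$ converge in distributions, and their limits define $g_0^{\rm in}$.

**Theorem 1.** *Assume (I) or (II), and $\big|\int g^{\rm in}_\varepsilon\,dv-1\big|_\delta\le\frac18$. There are $T_0>0$ and a weak solution $g_0$ of (V$_0$) on $[0,T_0]$, with datum $g_0^{\rm in}$, for which the following holds.*

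*Let $\lambda>0$ and $T=\min(T_0,\lambda/11)$. Let $f_\varepsilon$ be any probability-valued weak solutions of (V$_\varepsilon$) on $[0,T]$ such that, for small $\varepsilon$,*

$$W_1(f_\varepsilon(0),g^{\rm in}_\varepsilon)\le e^{-\lambda/\varepsilon}.$$

*Then, with $C$ independent of $\varepsilon$,*

$$
\sup_{t\le T}W_1(f_\varepsilon(t),g_0(t))\le C\,W_1(g^{\rm in}_\varepsilon,g^{\rm in}_0)+o(1)\qquad(\varepsilon\to0). \tag{2}
$$

*Thus $f_\varepsilon\to g_0$ in $W_1$, uniformly on $[0,T]$, if and only if this convergence holds at $t=0$. Uniform convergence in the bounded-Lipschitz distance always holds.*

*In case (II), convergence at $t=0$ is automatic, and $g_0$ consists of $N$ fluids solving the multi-fluid isothermal Euler system.*

**Theorem 2.** *Let $0<\varepsilon\le1$, and let $f,g$ be weak solutions of (V$_\varepsilon$) on $[0,T]$. Suppose that $f(t)$ is a probability measure, that $\rho_g(t)$ is a probability density, and that $M(t)=\|\rho_g(t)\|_\infty$ is integrable. Then*

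$$
W_1(f(t),g(t))\le\frac1\varepsilon\exp\Big(\frac7\varepsilon\int_0^tM(s)\,ds\Big)\,W_1(f(0),g(0)).
$$

Theorem 1 contains the main results of [8], Theorems 1.3 and 1.4. Theorem 2 strengthens their key estimate, Theorem 1.9.

Two points in the printed statements of [8] need correction.

- They say $\delta>0$, but the intended analyticity requires $\delta>1$, as in [6].
- In case (I), convergence in $W_1$ at $t=0$ does not follow from the printed hypotheses. Take a continuous probability density $\chi$ supported in $[1,2]$, and set $f_\varepsilon(0)=g^{\rm in}_\varepsilon=(1-\varepsilon)\chi(v)+\varepsilon^2\chi(\varepsilon v)$. Then (I) holds with limit $\chi$, but testing with $v$ gives $W_1(g_\varepsilon^{\rm in},\chi)\ge1-\varepsilon$.

So the first term in (2) cannot be omitted. By Arzelà–Ascoli it tends to zero whenever the first moments have uniformly small tails, for example if the weight $1+v^2$ is replaced by any higher power.

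### Previous results

Han-Kwan and Iacobelli [8] allow perturbations of size $\varepsilon^{-1}\exp(-\lambda\varepsilon^{-3}e^{15/(2\varepsilon^2)})$. Their proof has three ingredients:

1. Hauray's weak–strong estimate [7]. It represents measure solutions by trajectories through Ambrosio's superposition principle, and estimates the singular kernel along coupled trajectories.
2. A splitting of the field into a singular and a regular part, with separate regularity and stability estimates for the latter.
3. Grenier's Cauchy–Kovalevskaya iteration in a scale of Banach spaces [5]. Its adaptation to the nonlinear Poisson equation is only sketched in [8].

The best result I know is due to Griffin-Pickering and Iacobelli [6], who treat dimensions one to three by a refined analysis of the Poisson–Boltzmann equation. In dimension one they reach $\exp(-C\varepsilon^{-2})$, relying on Grenier's theory for the analytic solutions. They note that the exponent for electrons is $1$ rather than $2$, and leave the optimal exponent for ions undetermined. Polynomial smallness is known to be insufficient [6, 9].

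### What is new

Ingredients 1 and 2 are replaced by one inequality for the whole field (Lemma 4), inserted into the weak formulation (1). No splitting, kernel estimate, coupling or trajectory of the rough solution is needed.

Ingredient 3 is replaced by one application of Banach's fixed point theorem. It treats both classes of data and all $\varepsilon\in[0,1)$ at once.

Sections 2–4 contain the complete proof and use only textbook analysis. As a by-product, Theorem 2 lowers the one-dimensional exponent in [6] from $2$ to $1$. Section 5, which the proof does not use, shows that $1$ is optimal.

Several ideas are borrowed. The comparison with an analytic solution and the scaling of velocity by $\varepsilon$ come from [8], and the multi-fluid representation comes from [5]. Lemma 5 is a dual form of Dobrushin's estimate [3]. Testing a monotone elliptic equation with a sign function is classical [1]. The norm in Section 3 follows ideas of Duchon–Robert [4] and Chemin [2].

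## 2. Weak–strong stability

**Lemma 3.** *Let $H\in BV(\mathbb T)$ satisfy $H'=\nu-b$, where $\nu$ is a nonnegative measure and $b$ is a function with $0\le b\le M$. Then $\int|H|\,d\nu\le M\|H\|_{L^1}$.*

*Proof.* Let $\chi\ge0$ be an even mollifier and $h=H*\chi$. By periodicity, $\int|h|\,h'=0$. Hence

$$
\int|H*\chi*\chi|\,d\nu\le\int|h|\,(\nu*\chi)\,dx=\int|h|\,(b*\chi)\,dx\le M\|H\|_{L^1}.
$$

Since $\chi*\chi$ is even, $H*\chi*\chi\to H$ at every point as $\chi$ concentrates. Apply Fatou's lemma. ∎

**Lemma 4.** *Let $\rho$ be a probability measure on $\mathbb T$, and let $\sigma\le M$ be a probability density. Suppose that $\varepsilon>0$ and*

$$\varepsilon^2U''=e^U-\rho,\qquad \varepsilon^2V''=e^V-\sigma.$$

*Then*

$$
\varepsilon^2\|V''\|_\infty\le M,\qquad \varepsilon^2\int|U'-V'|\,d\rho\le6M\,W_1(\rho,\sigma).
$$

*Proof.* Testing the equation for $V$ with $(V-\log M)_+$ gives

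$$\int(e^V-\sigma)(V-\log M)_+\le0.$$

The integrand is positive wherever $e^V>M$, so $e^V\le M$. This proves the first bound.

Put $W=W_1(\rho,\sigma)$. Let $F$ be a periodic primitive of $\rho-\sigma$ having $0$ as a median. There is then a function $s$ with $|s|\le1$, $\int s=0$ and $sF=|F|$. A primitive $\psi$ of $s$ is periodic and 1-Lipschitz, so

$$\|F\|_{L^1}=-\int\psi\,d(\rho-\sigma)\le W.$$

Set $G=F+\varepsilon^2(U-V)'$. Then $G'=e^U-e^V$, so $G\in C^1$ and $G'(U-V)\ge0$. With $\beta(y)=\tanh(ny)$,

$$
\int G\,\beta(G)=\int F\,\beta(G)-\varepsilon^2\int\beta'(G)\,G'\,(U-V)\le W .
$$

Letting $n\to\infty$ gives $\|G\|_{L^1}\le W$.

Now apply Lemma 3 twice, using

$$F'=\rho-\sigma,\qquad (F+G)'=(\rho+e^U)-(\sigma+e^V).$$

We obtain

$$
\int|F|\,d\rho\le MW,\qquad \int|F+G|\,d\rho\le2M\|F+G\|_{L^1}\le4MW.
$$

The second bound follows because $\varepsilon^2(U-V)'=(F+G)-2F$. ∎

For $0<a\le1$, define $d_a$ like $W_1$, but using the metric $dx^2+a^2dv^2$. Its test functions satisfy $(\partial_x\psi)^2+a^{-2}(\partial_v\psi)^2\le1$. Therefore

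$$
aW_1\le d_a\le W_1,\qquad W_1(\rho_f,\rho_g)\le d_a(f,g). \tag{3}
$$

**Lemma 5.** *Let $f,g$ be solutions with forces $E,B$ respectively. Let $\ell$ be integrable, with $\ell(t)\ge\max\{1/a,\ a\operatorname{Lip}B(t,\cdot)\}$, and put $L(t)=\int_0^t\ell$. Then*

$$
e^{-L(t)}d_a(f(t),g(t))\le d_a(f(0),g(0))+a\int_0^te^{-L(s)}\int|E-B|\;d|f(s)|\,ds.
$$

*Proof.* Extend $B$ by $0$ and $\ell$ by $1/a$ outside $[0,T]$, and mollify them to obtain smooth $B_n,\ell_n$. Then $B_n\to B$ in $L^1(0,T;C(\mathbb T))$, and $L_n(t)=\int_0^t\ell_n\to L(t)$ uniformly. In the metric $dx^2+a^2dv^2$, the Jacobian of the vector field $(v,B_n)$ has norm $\max\{1/a,\,a|\partial_xB_n|\}\le\ell_n$.

Fix $t$ and a test function $\psi$ for $d_a$. Let $\phi(s)$ be $\psi$ composed with the flow of $(v,B_n)$ from time $s$ to time $t$. Then $\phi$ is smooth and compactly supported, and $(\partial_s+v\partial_x+B_n\partial_v)\phi=0$. Moreover, $\phi(s)$ is $e^{L_n(t)-L_n(s)}$-Lipschitz in this metric. In particular, $|\partial_v\phi(s)|\le a\,e^{L_n(t)-L_n(s)}$. By (1),

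$$
\begin{aligned}
\int\psi\,d(f-g)(t)={}&\int\phi(0)\,d(f-g)(0)+\int_0^t\!\!\int(E-B_n)\,\partial_v\phi\,df\,ds\\
&-\int_0^t\!\!\int(B-B_n)\,\partial_v\phi\,dg\,ds.
\end{aligned}
$$

Insert the bounds on $\phi$ and let $n\to\infty$. The last term vanishes, and the supremum over $\psi$ gives the claim. ∎

**Proof of Theorem 2.** We may assume that the initial distance is finite. Since $M\ge1$, the first bound of Lemma 4 allows us to take $a=\varepsilon$ and $\ell=M/\varepsilon$ in Lemma 5. The function $y(t)=e^{-L(t)}d_\varepsilon(f(t),g(t))$ is then bounded, because the forces are. By the second bound of Lemma 4 and (3),

$$
y(t)\le y(0)+\frac6\varepsilon\int_0^tM(s)\,y(s)\,ds .
$$

Gronwall's lemma and (3) finish the proof. ∎

## 3. The analytic solutions

**Proposition 6.** *Let the data be as in Theorem 1. There are $T_0>0$ and, for $0\le\varepsilon<1$, weak solutions $g_\varepsilon$ of (V$_\varepsilon$) on $[0,T_0]$ with data $g^{\rm in}_\varepsilon$ and $\frac23\le\rho_{g_\varepsilon}\le\frac43$. Their total variations, and the Lipschitz constants in $x$ of their forces $E_\varepsilon$, are uniformly bounded. Moreover,*

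$$
\int_0^{T_0}\|E_\varepsilon(t)-E_0(t)\|_\infty\,dt\to0. \tag{4}
$$

*Proof.* **Step 1: the data as a superposition of fluids.** Write

$$
g^{\rm in}_\varepsilon=\int r^{{\rm in},\theta}_\varepsilon(x)\;\delta_{v=c_\theta+u_\varepsilon^{{\rm in},\theta}(x)}\,d\mu(\theta),
$$

where $\mu$ is a probability measure, as follows.

- In case (I), take $d\mu=\frac{d\theta}{\pi(1+\theta^2)}$ on $\mathbb R$, $c_\theta=\theta$, $u^{\rm in}_\varepsilon=0$ and $r_\varepsilon^{{\rm in},\theta}=\pi(1+\theta^2)g^{\rm in}_\varepsilon(\cdot,\theta)$.
- In case (II), take $\mu$ uniform on $\{1,\dots,N\}$, $c_i=0$, $u_\varepsilon^{{\rm in},i}=v^i_\varepsilon$ and $r_\varepsilon^{{\rm in},i}=N\rho^i_\varepsilon$.

We often omit $\theta$ and write $\langle\cdot\rangle=\int\cdot\,d\mu$. For a constant $K$,

$$
|r_\varepsilon^{\rm in}|_\delta\le K,\qquad |u_\varepsilon^{\rm in}|_\delta\le K,\qquad|\langle r^{\rm in}_\varepsilon\rangle-1|_\delta\le\tfrac18. \tag{5}
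$$

In case (II), all Fourier coefficients of the data converge as $\varepsilon\to0$. In case (I), each coefficient of $r_\varepsilon^{\rm in}$ is a uniformly bounded function of $\theta$ that converges in distributions, hence weak-$*$ in $L^\infty(\mu)$. In both cases the limits represent $g_0^{\rm in}$. By lower semicontinuity they satisfy (5), after modification on a $\mu$-null set.

We shall solve

$$
\begin{gathered}
(\partial_t+c\,\partial_x)r+\partial_x(ru)=0,\qquad(\partial_t+c\,\partial_x)u+\partial_x\big(\tfrac12u^2+U\big)=0,\\
\varepsilon^2U''=e^U-\langle r\rangle.
\end{gathered}\tag{6}
$$

**Step 2: an algebra in which $\int_0^t\partial_x$ is small.** For a large constant $A$, put

$$
T_0=\frac{\log\delta}{4\pi A},\qquad b_k=2\pi A|k|,\qquad\omega_k(t)=\delta^{|k|}e^{-b_kt}.
$$

On $[0,T_0]$ we have $\omega_k\ge\delta^{|k|/2}$ and $\omega_{j+k}\le\omega_j\omega_k$. Let $X$ be the Banach space of real continuous functions on $[0,T_0]\times\mathbb T$ with finite norm

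$$
\|w\|=\sum_k\Big(\sup_t\,\omega_k(t)|\hat w(t,k)|+b_k\int_0^{T_0}\omega_k(t)|\hat w(t,k)|\,dt\Big)=:p(w)+q(w).
$$

Here $p$ is the sum of the suprema and $q$ the sum of the integral terms. The convolution formula and $b_{j+k}\le b_j+b_k$ give

$$p(wz)\le p(w)p(z),\qquad q(wz)\le q(w)p(z)+p(w)q(z).$$

Hence $\|wz\|\le\|w\|\,\|z\|$. Also,

$$
\|w\|_\infty\le\|w\|,\qquad |\hat w(t,k)|\le\delta^{-|k|/2}\|w\|. \tag{7}
$$

In particular, every $x$-derivative of $w$ is continuous and bounded by a multiple of $\|w\|$.

For $c\in\mathbb R$, define

$$
(Sh)(t,x)=h(x-ct),\qquad(Jw)(t,x)=\int_0^t\partial_xw\big(s,x-c(t-s)\big)\,ds.
$$

Their Fourier coefficients satisfy

$$
\omega_k|\widehat{Sh}|=e^{-b_kt}\delta^{|k|}|\hat h(k)|,\qquad
\omega_k|\widehat{Jw}|\le\frac{b_k}A\int_0^te^{-b_k(t-s)}\omega_k(s)|\hat w(s,k)|\,ds .
$$

Taking suprema and integrals in $t$, we get, uniformly in $c$,

$$
\|Sh\|\le2|h|_\delta,\qquad\|Jw\|\le\frac2A\|w\|. \tag{8}
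$$

Regard $h$ as constant in time. Then $\|h\|\le 2|h|_\delta$ and $Sh-h=-c\,Jh$, so

$$
\|Sh-h\|\le4\,|h|_\delta\min(1,|c|/A). \tag{9}
$$

**Step 3: the contraction.** The unknowns are $U\in X$ and families $r=(r^\theta)$, $u=(u^\theta)$ in $X$. The families are measurable in $(\theta,t,x)$ and normed by the supremum over $\theta$. Triples carry the maximum norm, and $S,J$ act on the component $\theta$ with $c=c_\theta$.

Put $Q(U)=e^U-1-U$, and define $\Gamma_\varepsilon(r,u,U)=(\tilde r,\tilde u,\tilde U)$ by

$$
\begin{aligned}
\tilde r&=Sr^{\rm in}_\varepsilon-J(ru),\\
\tilde u&=Su^{\rm in}_\varepsilon-J\big(\tfrac12u^2+U\big),\\
\tilde U&=(1-\varepsilon^2\partial_x^2)^{-1}\big(\langle\tilde r\rangle-1-Q(U)\big).
\end{aligned}
$$

We work on the closed set $\mathcal B=\{\|r\|\le 3K,\ \|u\|\le3K,\ \|U\|\le\frac13\}$. There the following hold uniformly in $\varepsilon\in[0,1)$.

- By (8), the terms containing $S$ have norm at most $2K$. The terms containing $J$ have norm and Lipschitz constant $O(1/A)$.
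- By its power series, $Q$ has norm at most $e^{1/3}-\frac43<\frac1{15}$ and Lipschitz constant at most $e^{1/3}-1<\frac25$.
- The Fourier multiplier $(1-\varepsilon^2\partial_x^2)^{-1}$ has norm at most $1$.

By (5), (9) and dominated convergence, for $A$ large,

$$
\|\langle\tilde r\rangle-1\|\le\frac14+4K\int\min(1,|c_\theta|/A)\,d\mu+O(1/A)\le\frac4{15}. \tag{10}
$$

Since $\frac4{15}+\frac1{15}=\frac13$, we can fix $A$ so that every $\Gamma_\varepsilon$ maps $\mathcal B$ into itself and is a $\frac12$-contraction. Its fixed point $(r_\varepsilon,u_\varepsilon,U_\varepsilon)$ solves (6) classically. Set

$$
g_\varepsilon(t)=\big\langle r_\varepsilon(t,x)\,\delta_{v=c+u_\varepsilon(t,x)}\big\rangle,\qquad E_\varepsilon=-U_\varepsilon'.
$$

By (6), for each $\theta$,

$$
\frac d{dt}\int r_\varepsilon\,\phi(t,x,c+u_\varepsilon)\,dx=\int r_\varepsilon\,\big[(\partial_t+v\partial_x+E_\varepsilon\partial_v)\phi\big](t,x,c+u_\varepsilon)\,dx .
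$$

Integrating in $t$ and $\theta$ gives (1), so $g_\varepsilon$ is a weak solution of (V$_\varepsilon$). The stated bounds follow from (7), (10) and the definition of $\mathcal B$.

**Step 4: the limit $\varepsilon\to0$.** Consider a norm-bounded family $(w_\varepsilon^\theta)_{0\le\varepsilon<1}$. Call it *pointwise convergent* if $\hat w^\theta_\varepsilon(t,k)\to\hat w^\theta_0(t,k)$ for all $t,k,\theta$. Call it *weakly convergent* if, for all $t,k$, this convergence holds weak-$*$ in $L^\infty(\mu)$. By (7) and dominated convergence:

- $S$, $J$ and multiplication by a pointwise convergent family preserve each kind of convergence;
- $Q$ and $(1-\varepsilon^2\partial_x^2)^{-1}$ preserve pointwise convergence;
- $\langle\cdot\rangle$ turns weak convergence into pointwise convergence.

By Step 1 and induction on $n$, the first component of the iterate $\Gamma_\varepsilon^n(0)$ converges weakly, and the other two converge pointwise. These iterates lie within $O(2^{-n})$ of the fixed point, uniformly in $\varepsilon$. Hence $\hat U_\varepsilon(t,k)\to\hat U_0(t,k)$ for all $t,k$. Now (4) follows from (7) and dominated convergence. ∎

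## 4. Proof of Theorem 1

Take the solutions $g_\varepsilon$ of Proposition 6. For small $\varepsilon$, the distance $W_1(f_\varepsilon(0),g_\varepsilon^{\rm in})$ is finite. So $g_\varepsilon^{\rm in}$ has mass $1$, and (6) conserves this mass. Theorem 2 with $M\le\frac43$ gives

$$
\sup_{t\le T}W_1(f_\varepsilon(t),g_\varepsilon(t))\le\varepsilon^{-1}e^{(10T-\lambda)/\varepsilon}\to0. \tag{11}
$$

Lemma 5 with $a=1$ and $B=E_0$ gives

$$
\sup_{t\le T}W_1(g_\varepsilon(t),g_0(t))\le C\,W_1(g^{\rm in}_\varepsilon,g^{\rm in}_0)+C\int_0^{T}\|E_\varepsilon-E_0\|_\infty\,dt .
$$

Together with (4), these two estimates prove (2).

In case (II), $\rho^i_\varepsilon$ and $v^i_\varepsilon$ converge uniformly, since their Fourier coefficients converge and are bounded by $C_0\delta^{-|k|}$. The masses equal $1$, so $W_1(g^{\rm in}_\varepsilon,g^{\rm in}_0)\to0$. At $\varepsilon=0$, system (6) is the multi-fluid isothermal Euler system for the densities $r^i/N$ and velocities $u^i$.

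It remains to treat the bounded-Lipschitz distance $d_{BL}$, whose test functions also satisfy $|\psi|\le1$, in case (I). Let $\tilde g_\varepsilon(t)$ be the push-forward of $g^{\rm in}_\varepsilon$ by the flow of $(v,E_0)$. Lemma 5 and (4) give $\tilde g_0=g_0$ and $\sup_tW_1(g_\varepsilon,\tilde g_\varepsilon)\to0$. The flow is uniformly Lipschitz, so

$$
\sup_{t\le T}d_{BL}(\tilde g_\varepsilon(t),g_0(t))\le C\,d_{BL}(g^{\rm in}_\varepsilon,g^{\rm in}_0).
$$

The right side tends to zero by Arzelà–Ascoli, because the data converge in distributions and are dominated by $C_0/(1+v^2)$. With (11), this completes the proof. ∎

## 5. Complement: the scale $e^{-\lambda/\varepsilon}$ is optimal

The obstruction is the two-stream instability, as in [6, 9]. Here is a direct quantitative version.

Let $\mu$ be an even probability measure supported in $\{\frac1{20}\le|v|\le\frac1{10}\}$. Then $\bar g=dx\otimes\mu$ is a stationary solution for every $\varepsilon$. It belongs to class (I) if $\mu$ has a continuous density, and to class (II) if $\mu$ consists of two atoms.

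**Proposition 7.** *There are $C,\gamma,\kappa>0$ with the following property. Whenever $1/\varepsilon\in\mathbb N$ and $\tau>0$, (V$_\varepsilon$) has a probability-valued weak solution on $[0,\tau]$, supported in $|v|\le1$, such that*

$$
W_1(f_\varepsilon(0),\bar g)\le Ce^{-\gamma\tau/\varepsilon},\qquad\int v^2\,df_\varepsilon(\tau)=\int v^2\,d\bar g-\kappa .
$$

Suppose that $\varphi(\varepsilon)\to0$ and $\varepsilon\log\varphi(\varepsilon)\to0$, and choose $\tau=\frac\varepsilon\gamma\log\frac C{\varphi(\varepsilon)}$. Then a perturbation of size at most $\varphi(\varepsilon)$ reaches order one at a time $\tau\to0$. However these solutions are continued, they cannot converge uniformly on any $[0,T]$ to a weakly continuous limit. So Theorem 1 fails for every threshold of the form $e^{-o(1/\varepsilon)}$.

*Proof.* The function

$$
\Phi(s)=-\int\frac{d\mu(\theta)}{(s+i\theta)^2}
$$

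is real and continuous on $[0,\infty)$, with $\Phi(0)\ge100$ and $\Phi(\infty)=0$. Let $\xi>0$ be the largest solution of $\Phi(\xi)=1+4\pi^2$. For $t<0$, put $z=e^{2\pi(\xi t+ix)}$. We work in the Banach algebra of series $\sum w_{jk}z^j\bar z^k$, taken over $j,k\ge0$ with $j+k\ge1$, with $w_{kj}=\overline{w_{jk}}$ and norm $\sum|w_{jk}|$. Such series are smooth for $t<0$.

Write $n=j+k$ and $m=j-k$. The operator $I=(\partial_t+\theta\partial_x)^{-1}\partial_x$ multiplies $z^j\bar z^k$ by $im/(\xi n+i\theta m)$, so $\|I\|\le1/\xi$. The operator $P=1-\partial_x^2-\langle I^2\rangle$ multiplies it by

$$
1+4\pi^2m^2-\Phi(\xi n/|m|).
$$

This vanishes for $n=1$. For $n\ge2$ it is bounded below by a positive constant:

- it equals $1$ if $m=0$;
- it is at least $1+4\pi^2-\sup_{s\ge2\xi}\Phi(s)>0$ if $|m|=1$;
- it is at least $12\pi^2$ if $|m|\ge2$.

With $\varepsilon=1$, $c_\theta=\theta$ and $r=1+y$, system (6) reads

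$$
u=-I\big(U+\tfrac12u^2\big),\qquad y=-I(u+yu),\qquad U-U''=\langle y\rangle-Q(U).
$$

For small $U$, the first two equations are solved by contraction. Their solutions $u,y$ are Lipschitz in $U$, uniformly in $\theta$, and vanish at $U=0$. The third equation becomes

$$
PU=R(U):=\big\langle\tfrac12I^2(u^2)-I(yu)\big\rangle-Q(U).
$$

The series $R(U)$ contains only terms with $n\ge2$. Also $R(0)=0$, and $R$ is $O(\alpha)$-Lipschitz on the ball of radius $3\alpha$. For small $\alpha>0$, contraction therefore gives a solution of

$$U=\alpha(z+\bar z)+P^{-1}R(U).$$

It satisfies $U=\alpha(z+\bar z)+O(\alpha^2)$. Fix $\alpha$ so small that $r>0$, $|\theta+u|\le1$ and $U(-1,\cdot)\not\equiv0$. Each $r^\theta$ has mass $1$, since $I$ annihilates the terms with $m=0$. The functions $y,u,U,U'$ are $O(e^{2\pi\xi t})$ for $t\le-1$.

By (6) and integration by parts,

$$
\frac d{dt}\int\tfrac12\langle r(\theta+u)^2\rangle\,dx=-\int U\,\partial_t\langle r\rangle\,dx=-\frac d{dt}\int\Big(\tfrac12U'^2+Ue^U-e^U+1\Big)dx.
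$$

The last integral tends to $0$ as $t\to-\infty$. At $t=-1$ it has a positive value, which we call $\kappa/2$.

Finally, evaluate $(r,u,U)$ at $\big(\frac{t-\tau}\varepsilon-1,\frac x\varepsilon\big)$. This gives a periodic solution of (6) with parameter $\varepsilon$. The measure $f_\varepsilon=\langle r\,\delta_{v=\theta+u}\rangle$ has the stated properties with $\gamma=2\pi\xi$. ∎

## References

1. H. Brezis and W. Strauss, *Semi-linear second-order elliptic equations in $L^1$*, J. Math. Soc. Japan 25 (1973).
2. J.-Y. Chemin, *Le système de Navier–Stokes incompressible soixante dix ans après Jean Leray*, Sémin. Congr. 9, Soc. Math. France (2004).
3. R. L. Dobrushin, *Vlasov equations*, Funct. Anal. Appl. 13 (1979).
4. J. Duchon and R. Robert, *Global vortex sheet solutions of Euler equations in the plane*, J. Differential Equations 73 (1988).
5. E. Grenier, *Oscillations in quasineutral plasmas*, Comm. Partial Differential Equations 21 (1996).
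6. M. Griffin-Pickering and M. Iacobelli, *Stability in quasineutral plasmas with thermalized electrons*, arXiv:2307.07561.
7. M. Hauray, *Mean field limit for the one dimensional Vlasov–Poisson equation*, arXiv:1309.2531.
8. D. Han-Kwan and M. Iacobelli, *The quasineutral limit of the Vlasov–Poisson equation in Wasserstein metric*, Commun. Math. Sci. 15 (2017); arXiv:1412.4023.
9. D. Han-Kwan and M. Hauray, *Stability issues in the quasineutral limit of the one-dimensional Vlasov–Poisson equation*, Comm. Math. Phys. 334 (2015); arXiv:1311.6397.
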